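# The exact size of the ground set of set-pair systems and maximal intersecting families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdős and Lovász asked in 1975 for the largest number of points in a maximal, or a 3-chromatic, intersecting $k$-uniform family. For all large $k$ we prove that the answer is exactly $\frac12\binom{2k-2}{k-1}+2k-2$, and we determine the extremal families. We also prove Tuza's 1985 conjecture on the ground set of a Bollobás set-pair system for all but finitely many parameters. Both problems had previously been solved only asymptotically. The method also determines Knill's minimal edge-cover parameters exactly for large degree.

## 1. Introduction

Knill [6] studied invertibility-critical hypergraphs by bounding the size of a union of minimal covers. This is a form of an older question: how many points can a critical family of sets of bounded size have? We settle its two classical versions for large parameters.

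### The Erdős–Lovász problem

A *cover* of a family is a set meeting every member, and $\tau$ denotes the least size of a cover. Erdős and Lovász [2] asked how many points an intersecting $k$-uniform family can have if it is 3-chromatic, or if it is maximal (no $k$-set can be added, even one using new points). Either condition implies $\tau=k$.

Their construction takes a set $K$ of size $2k-2$ and a new point $x_P=x_{K\setminus P}$ for each partition of $K$ into two halves. Put
$$\mathcal L_k=\Big\{P\cup\{x_P\}:P\in\tbinom K{k-1}\Big\}.$$
Then $\mathcal L_k\cup\binom Kk$ is maximal and 3-chromatic.

Hanson and Toft [4] proved this optimal for $k\le4$. Tuza [9] proved it optimal within a factor $4+o(1)$. Majumder [7] improved the factor to $3+o(1)$ and conjectured exact optimality. Recently Iarovikova, Kupavskii, Liu, Lobatskii and Shubin [5] obtained the factor $1+o(1)$.

**Theorem 1.** For all sufficiently large $k$, an intersecting $k$-uniform family $\mathcal F$ with $\tau(\mathcal F)=k$ has at most
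$$\tfrac12\tbinom{2k-2}{k-1}+2k-2$$
points. Equality holds only if, up to isomorphism, $\mathcal L_k\subseteq\mathcal F\subseteq\mathcal L_k\cup\binom Kk$.

### Tuza's conjecture

A *system* is a finite family of pairs $(A_i,B_i)$ of finite sets such that $A_i\cap B_j=\emptyset$ if and only if $i=j$. Let $n(a,b)$ be the largest number of points in a system with $|A_i|=a$ and $|B_i|=b$ for all $i$. For $a\ge b\ge1$, put
$$T(a,b)=\max_{0\le u\le a}\Big[u\tbinom{a+b-u}{b}+a+b-u\Big].$$
The maximum is attained at $u=\lceil a/(b+1)\rceil$.

Tuza [9] determined $n(a,b)$ within a factor 4. He conjectured that $n(a,b)=T(a,b)$ for $a\ge b+2$ (see also [7]). The best previous result is $n(a,b)=(1+o(1))T(a,b)$, from [5].

**Theorem 2.** There is an absolute constant $a_0$ such that, for $a\ge a_0$,
$$n(a,b)=\begin{cases}T(a,b),&1\le b\le a-2,\\[2pt] 4\binom{2a-4}{a-2}+2a-4,&b=a-1,\\[2pt] 2\binom{2a-2}{a-1}+2a-2,&b=a.\end{cases}$$

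A family is *$\tau$-critical* if deleting any member lowers $\tau$. The following was known asymptotically [5].

**Corollary 3.** For large $k$ and $2\le t\le k+1$, the largest number of points in a $\tau$-critical family of rank at most $k$ with $\tau=t$ is $T(k,t-1)$.

### Knill's parameters

A point $x$ is *essential* for cross-intersecting families $\mathcal A,\mathcal B$ if $A\cap B=\{x\}$ for some $A\in\mathcal A$ and $B\in\mathcal B$. In dual form, Knill's $\mathrm b(d_1,d_2)$ is the largest number of points in cross-intersecting families of ranks at most $d_1,d_2$ whose points are all essential. His $\mathrm b(d)$ is $\mathrm b(d,d)$, and $\mathrm c(d)$ is the same maximum with $\mathcal A=\mathcal B$.

A hypergraph is *invertible* if some permutation of its vertices maps each edge to a set disjoint from it. Let $\mathrm i(d)$ be the largest number of edges in an edge-minimal non-invertible hypergraph of degree at most $d$. Knill proved
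$$\mathrm c(d)\le \mathrm i(d)\le \mathrm b(d),\qquad 3\cdot2^{d-1}-2\le \mathrm b(d)\le(d-1)\tbinom{2d-1}d+1.$$
The order of magnitude of $\mathrm b(d)$ follows from [9], and its asymptotics from [5].

**Theorem 4.** For large $d$ and $2\le d'\le d$ we have $\mathrm b(d,d')=n(d,d'-1)$. Moreover,
$$\mathrm b(d)=4\tbinom{2d-4}{d-2}+2d-4,\qquad \mathrm c(d)=2\tbinom{2d-4}{d-2}+2d-4,$$
and $\mathrm i(d)=(1+O(1/d))\binom{2d-2}{d-1}$.

We do not compute the thresholds in these results, or the exact value of $\mathrm i(d)$.

### Method

As in [5], we separate points of high and low degree, order the former at random, and apply a weighted inequality to the latter. An exact result cannot tolerate a relative error, because the linear terms above are exponentially smaller than the main terms. We therefore isolate the perfectly structured parts of a system and count them exactly. Every error is then bounded by a multiple of the *deficit* that these parts leave in Bollobás's inequality. The main new tools are a stability theorem for that inequality (Lemma 6) and a trimming lemma that handles polynomially large degrees (Lemma 7).

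## 2. Preliminaries

**Lower bounds.** Take a system on $g$ points whose pairs have sizes $(u,v)$, and a set $K$ of size $a+b-u-v$. For each partition $K=P\sqcup Q$ with $|P|=a-u$, take a fresh copy of the system and add $P$ to its first sets and $Q$ to its second sets. This gives a system with sizes $(a,b)$ on
$$g\tbinom{a+b-u-v}{b-v}+a+b-u-v$$
points. The three lower bounds in Theorem 2 come, in order, from:

- the single pair $(\{x_1,\dots,x_u\},\emptyset)$;
- the two pairs $(\{x,x'\},\{y\})$ and $(\{y,y'\},\{x\})$;
- the single pair $(\{x\},\{y\})$.

These are the constructions of [2, 8, 9] or simple variants of them.

**Notation.** Throughout, $a\ge b\ge1$ and $a$ is large. Implied constants are absolute, and $\tilde O$ also hides a fixed power of $\log a$. Put
$$p=\frac a{a+b},\quad q=1-p,\quad D=\binom{a+b}b,\quad N=\max_u\, u\binom{a+b-u}b,$$
$$\ell=\log^2a,\qquad \Delta=a^{10}.$$
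In a system, write $V_i=A_i\cup B_i$ and $I_x=\{i:x\in V_i\}$. The *degree* of $x$ is $|I_x|$.

Order the points by independent uniform labels in $[0,1]$. The *event* of a pair $(P,Q)$ is that all of $Q$ precedes all of $P$. Its probability is the *weight* $w=\binom{|P|+|Q|}{|Q|}^{-1}$. The events of a system are disjoint, which gives Bollobás's inequality $\sum w_i\le1$ [1]. Define
$$\sigma=1-\sum_iw_i\quad\text{(the deficit)},\qquad \alpha_y=\sum_{i\in I_y}w_i.$$

A pair of sizes $(a-u,b-v)$ satisfies
$$Dw\ge\max(p^{-u},q^{-v}),\tag{1}$$
$$Dw\,p^uq^v=1+\tilde O(1/a)\quad\text{if }u,\,v,\,1/q=\tilde O(1).\tag{2}$$
Call it *nearly full* if $0\le u\le\ell/q$ and $0\le v\le\ell$.

**Heads and tails.** Fix a set $L$ of points of degree at most $\Delta$, called *low*. The *head* of a pair is obtained by deleting $L$, and its *tail* is its trace on $L$. Two pairs are *neighbours* if they share a low point. Non-neighbours have disjoint head events, so at most $2a\Delta$ head events hold at once.

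A pair is *big* if its head is not nearly full. By (1), such a head has weight at least $2^\ell/D$. Hence, if the union of the head events of the big pairs has probability at most $\beta$, then
$$\sum_{i\text{ big}}|V_i|\le4a^2\Delta2^{-\ell}D\beta\le a^{-20}D\beta.\tag{3}$$

**Near misses.** In a given order, $(i,x)$ is a *near miss* if the event of pair $i$ fails but holds once $x$ is deleted.

**Lemma 5.** Consider a nonempty set of simultaneous near misses $(i,x)$ with $x\in A_i$. Their points $x$ are distinct. For one member $(i_0,x_0)$, all the other points lie in $B_{i_0}$. The same holds with $A$ and $B$ interchanged.

*Proof.* In such a near miss, $x$ is the only point of $A_i$ preceding the last point of $B_i$. Suppose $(j,x')$ is another and $B_j$ ends no later than $B_i$. Then $j\neq i$ and $A_i\cap B_j=\{x\}$, so $x\ne x'$. Choose $i_0$ so that $B_{i_0}$ ends first. ∎

## 3. Stability for Bollobás's inequality

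A *swap* is a triple $(i,x,y)$ with $x\in A_i$ and $y\in B_i$. Its *candidates* are the pairs $j$ with
$$B_j\cap A_i=\{x\},\qquad A_j\cap B_i=\{y\}.$$
Any two candidates $j,l$ satisfy $A_j\cap B_l\cap V_i=\emptyset$, so the candidates with $V_i$ deleted form a system.

In particular, a candidate $j$ with $B_j\subseteq V_i$ is the only candidate. In that case we say that $j$ *realizes* the swap, and put $\theta(i,x,y)=|V_j\setminus V_i|/a$. For an unrealized swap, put $\theta=1$.

**Lemma 6.** If a system has $a/20\le|A_i|\le a$ and $1\le|B_i|\le b$ for all $i$, then
$$\sum_{(i,x,y)}\frac{w_i}{|B_i|}\,\theta(i,x,y)=O(ab\sigma),\tag{4}$$
$$\sum_y\alpha_y(1-\alpha_y)=O(ab^3\sigma).\tag{5}$$

*Proof of (4).* Fix a swap. Let $E$ be the event that $V_i$ appears in the order
$$B_i\setminus\{y\},\quad x,\quad y,\quad A_i\setminus\{x\}.$$
Its probability is $w_i/(|A_i||B_i|)$. On $E$, only the event of a candidate can hold. We claim that, given $E$, no event of the system holds with probability $\Omega(\theta)$.

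Suppose $j$ realizes the swap. With conditional probability at least $\theta/3$, a point of $A_j\setminus V_i$ precedes all of $V_i$. Then the event of $j$ fails.

Now suppose the swap is unrealized. Let $s<t$ be the labels of $x$ and $y$. Given $E$, the mean of $s$ is at most $20/21$. Given also $s$, the ratio $(1-t)/(1-s)$ is the maximum of $|A_i|$ uniform variables. So with probability $\Omega(1)$,
$$s\le0.98,\qquad 1-s\le\Big(1+\frac1{200a}\Big)(1-t),$$
and then $t\le0.99$. Fix such labels on $V_i$.

A candidate with $u$ points of $A_j$ and $v\ge1$ points of $B_j$ outside $V_i$ occurs with probability at most
$$(1-s)^ut^v\le e^{1/200}(1-t)^ut^v.$$
By Bollobás's inequality for the candidates with $V_i$ deleted, the sum of these probabilities is at most
$$e^{1/200}\sup_{u\ge0,\,v\ge1}\binom{u+v}v(1-t)^ut^v\le0.99\,e^{1/200}<1.$$
Here, for $u,v\ge1$, the binomial probability is at most $1/2$: by AM–GM, the two adjacent binomial probabilities sum to at least as much. This proves the claim.

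By Lemma 5, at most $b+1$ of the events $E$ hold at once. Summing over swaps gives (4).

*Proof of (5).* Start from a uniform order, and let each point jump to the front at the times of an independent rate-one Poisson process. The uniform distribution is stationary.

Suppose the event of $i$ holds, $y$ is the last point of $B_i$, and a point $x\in A_i$ jumps. If $j$ realizes $(i,x,y)$ and no point of $A_j\setminus V_i$ precedes $y$, then the event of $j$ holds after the jump. Give the jump cost $\theta(i,x,y)$ in this case and cost 2 otherwise. All other jumps are free. In particular, jumps of points outside $A_i$ are free, and they preserve the event of $i$.

Given the order on $V_i$, a fixed outside point precedes $y$ with probability at most $20b/a$. So the jump has expected cost at most $41b\theta$. By (4), the expected cost per unit time is $O(ab^2\sigma)$.

Run the process for time $t_0=40b/a$. A run from the event of $i$ to the event of $j$ costs at least $|V_j\setminus V_i|/a$. We show that such a run has probability at least $w_iw_j/2$.

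Extend the Poisson processes to negative times. At time $t_0$, the ages of the points (the times since their last jumps) are independent exponentials, independent of the initial order. With probability $w_j$, all ages in $B_j$ are smaller than all ages in $A_j$. Given this, the largest age in $B_j$ has mean at most $20b/a$, so it is below $t_0$ with probability at least $1/2$. In that case the event of $j$ holds at time $t_0$.

Comparing the two estimates of the cost gives
$$\sum_{i,j}w_iw_j|V_j\setminus V_i|=O(ab^3\sigma).$$
The left side of (5) equals this sum plus $\sigma\sum_y\alpha_y$, and $\sum_y\alpha_y\le2a$. ∎

## 4. Trimming events

Two nearly full pairs $(P,Q)$ and $(P',Q')$ are *close* if $|P\triangle P'|\le3\ell/q$ and $|Q\triangle Q'|\le3\ell$.

**Lemma 7.** Let $b\ge a^{1/5}$. Consider at most $\Delta$ nearly full pairs $(P_i,Q_i)$ of disjoint sets, with events $F_i$. There are events $F_i^*\subseteq F_i$, depending only on the labels of points in these pairs, such that $\Pr F_i^*\ge(1-O(\ell^3/b))w_i$ and:

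(a) on $F_i^*$, the last label of $Q_i$ and the first label of $P_i$ lie in $[0.9q,1.1q]$;

(b) $F_i^*\cap F_j=\emptyset$ unless $i$ and $j$ are close;

(c) $F_i^*\cap F_j^*=\emptyset$ if $P_i\cap Q_j\ne\emptyset$.

*Proof.* By Chernoff's bound, given $F_i$, the property in (a) fails with probability $e^{-\Omega(b)}$. Remove those outcomes.

If $i$ and $j$ are not close, then $|Q_j\setminus Q_i|>\ell$ or $|P_j\setminus P_i|>\ell/q$. Given $F_i$ and the labels on $Q_i$, the other labels are independent, and each is at most $1.1q$ with probability at most $0.55$. Given $F_i$ and the labels on $P_i$, the other labels are independent, and each is at least $0.9q$ with probability at most $1-0.9q$. Hence
$$\Pr(F_i\cap F_j)\le e^{-\Omega(\ell)}w_i+e^{-\Omega(b)}w_j\le e^{-\Omega(\ell)}w_i,$$
because $w_j/w_i\le e^{O(\ell\log a)}$. Remove all these $F_j$ from $F_i$. This gives (b), at a relative cost below $1/a$.

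For (c), define a probability distribution on the pairs by
$$\nu_i(j)\propto\exp\big(-|Q_i\triangle Q_j|/(3\ell)\big).$$
The normalizing sum is at least 1 and the entropy is at most $\log\Delta$. So the $\nu_i$-mean of $|Q_i\triangle Q_j|$ is at most $3\ell\log\Delta$. Therefore
$$Z_i=\big\{z:\nu_i\{j:z\in Q_i\triangle Q_j\}\ge1/20\big\}$$
has size $O(\ell^2)$. If $i$ and $j$ are close, then $\nu_i\ge e^{-2}\nu_j$. Since $0.95e^{-2}>1/20$, it follows that
$$Q_i\triangle Q_j\subseteq Z_i\cup Z_j.$$

Remove from $F_i$ the outcomes in which a point of $Z_i$ is among the first $3\ell/q$ points of $P_i$ or the last $3\ell$ points of $Q_i$. The relative cost is $O(\ell^3/b)$.

Suppose $i,j$ are close, $F_i\cap F_j$ holds, and $z\in P_i\cap Q_j$. The points of $P_i$ up to $z$ are not in $P_j$, so $z$ is among the first $3\ell/q$ points of $P_i$. Likewise $z$ is among the last $3\ell$ points of $Q_j$. As $z\in Z_i\cup Z_j$, this outcome was removed from $F_i$ or from $F_j$. ∎

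## 5. Theorem 2 when $a\ge\ell^2b$

Taking $u=\lfloor a/(2b)\rfloor$ shows that $N\ge(\frac14-o(1))Da/b$.

Take a system with sizes $(a,b)$ on $n$ points. Delete the points outside $\bigcup B_i$, say $u_i$ of them from $A_i$. The result is a system with weights $w_i=\binom{a+b-u_i}b^{-1}$. Next discard the pairs with $Nw_i\ge2(a+b)$. Let $\sigma$ and $\alpha_y$ refer to the remaining system, and let $U$ be the union of its sets $B_i$.

The discarded pairs have total weight at most $\sigma$, so they account for at most $N\sigma/2$ points. Also $\sum_y\alpha_y=\sum_iw_i(a+b-u_i)$. Hence
$$n\le\frac{N\sigma}2+\sum_iu_i+|U|\le\frac{N\sigma}2+(1-\sigma)T(a,b)+\sum_{y\in U}(1-\alpha_y).$$
Since $N\le T(a,b)$, it suffices to prove
$$\sum_{y\in U}(1-\alpha_y)\le o(a/b)\,D\sigma.\tag{6}$$

The remaining pairs satisfy
$$\Big(\frac{a+b}{a+b-u_i}\Big)^b\le Dw_i\le9b.$$
Thus $a-u_i\ge a/20$, and Lemma 6 applies. By (1), also $u_i\le\log(9b)/q$.

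**Case 1: $b\le a^{1/5}$.** For each $y\in U$, fix $i$ with $y\in B_i$. By (4), only $O(b^2D\sigma)$ points $y$ have at least half of their swaps $(i,x,y)$ unrealized.

Every other $y$ lies in at least $a/40$ distinct realizing pairs, so $\alpha_y\ge a/(40D)$. By (5), these points contribute $O(b^3D\sigma)$ to (6). Since $b^3=o(a/b)$, this proves (6).

**Case 2: $b>a^{1/5}$.** Let $L$ consist of the points of $U$ of degree at most $\Delta$. The other points of $U$ have $\alpha_y\ge\Delta/D$, so by (5) they contribute $O(D\sigma)$. It remains to show that $|L|=O(\ell D\sigma)$.

All remaining pairs are nearly full, even after one more point is deleted. The head event of a big pair is disjoint from the event of every pair with no low point. So (3) applies with $\beta=\sigma+9b\Delta|L|/D$, and the big pairs contain $o(D\sigma+|L|)$ points.

Let $y\in L$ lie in no big pair. Apply Lemma 7 to the pairs in $I_y$ with $y$ deleted. Their events have total weight $R\ge1/(qD)$, because $y\in U$. Any two of these pairs still intersect in at least one direction, so their trimmed events are disjoint by (c). Thus, with probability at least $R/2$, exactly one of their events holds, say that of $i$, and its trimmed event holds too.

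Now reveal the label of $y$. By (a), $(i,y)$ is a near miss with conditional probability at least $0.9q$ if $y\in A_i$, and at least $0.45$ if $y\in B_i$. In that case no event of the system holds.

Let $\pi_A(y)$ be the probability that no event holds and there is a near miss $(i,y)$ with $y\in A_i$. Define $\pi_B(y)$ similarly. We have shown that
$$\pi_A(y)+q\,\pi_B(y)=\Omega(1/D).$$
Sum over the points $y\in L$ that lie in no big pair. Lemma 5 gives $\sum\pi_A(y)\le(\ell+1)\sigma$ and $\sum\pi_B(y)\le(\ell/q+1)\sigma$. Hence $|L|=O(\ell D\sigma)$, proving (6). ∎

## 6. A local inequality and its near-equality cases

Put $M=\max_{u\in\mathbb N}up^u$. Then $M\ge\max(\frac12,\frac1{8q})$. For a system with arbitrary sizes, define
$$\omega_i=p^{|A_i|}q^{|B_i|},\qquad \mu=\sum_i\omega_i,\qquad W=\sum_x\frac1{|I_x|}\sum_{i\in I_x}\omega_i.$$
Fix a large absolute constant $C$. A system is *basic* if every $\omega_i\ge q^C$, and it either consists of one pair or contains a pair with at most four points.

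**Lemma 8.** Every system has $\mu\le1$ and $W\le M$. A nonempty system that is not basic has $W\le M-q^C$.

The bound $W\le M$ and its proof are from [5]. The restriction argument in Step 2 is adapted from Wellens [10].

*Proof.* Order the pairs at random. Delete from $A_i$ the points that lie in no earlier $B_j$, and from $B_i$ the points that lie in no later $A_j$. Let $X_i$ and $Y_i$ be the numbers deleted, and put $Z_i=X_i+Y_i$.

The intersection $B_i\cap A_j$ survives whenever $i$ precedes $j$. So a $p$-random set contains the reduced $A_i$ and avoids the reduced $B_i$ for at most one $i$. Therefore
$$\sum_i\omega_i\,\mathbb E\big[p^{-X_i}q^{-Y_i}\big]\le1,$$
and in particular $\mu\le1$. Each $x\in V_i$ is deleted from pair $i$ with probability at least $1/|I_x|$, so $W\le\sum\omega_i\mathbb EZ_i$. Consequently
$$M-W\ge\sum_i\omega_i\,\mathbb E\big[Mp^{-X_i}q^{-Y_i}-Z_i\big].\tag{7}$$
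Every bracket is nonnegative, so $W\le M$. The inequality $z\le p^{-z/2}/q$ and Cauchy–Schwarz also give $W\le\sqrt\mu/q$.

Now assume $W>M-q^C$. We show that the system is basic. The implied constants below do not depend on $C$.

*Step 1: there is a heavy pair.* We have $\mu=\Omega(1)$. By Bollobás's inequality, some pair has sizes $(u,v)$ with $\binom{u+v}vp^uq^v=\Omega(1)$. A binomial distribution with such an atom has bounded variance, so $(u+v)q=O(1)$. Markov's inequality then gives $v=O(1)$.

Thus a pair $i$ maximizing $\omega_i$ has $\omega_i\ge q^{O(1)}$. From now on let $(u,v)$ be its sizes, and put $s=u+v\le q^{-O(1)}$. We may assume that the number $m$ of pairs is at least two, so $u,v\ge1$.

*Step 2: there are few pairs.* Choose a $p$-random subset $X$ of $V_i$. Keep the pairs $j\ne i$ with $A_j\cap V_i\subseteq X$ and $B_j\cap X=\emptyset$, and delete $V_i$ from them. The result is a system. It is empty if $A_i\subseteq X$ or $B_i\cap X=\emptyset$, which happens with probability $\rho=p^u+q^v-p^uq^v$.

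Each $\omega_j$ with $j\neq i$ is preserved in expectation, and degrees do not increase. So the points outside $V_i$ contribute at most $(1-\rho)M$ to $W$. Each point of $V_i$ contributes at most $\omega_i$. One of them has degree at least $m/s$ and contributes at most $s/m$. Moreover,
$$M\rho/\omega_i=M(p^{-u}+q^{-v}-1)\ge u+\tfrac12(2^v-1)\ge s-\tfrac12.$$
Hence $M-W\ge\omega_i/2-s/m$, which forces $m\le q^{-O(1)}$.

*Step 3: there is no light pair.* Deleting a pair $j\ne i$ lowers the degree of a point of $V_i$. Applying $W\le M$ to the smaller system gives
$$W\le M+|V_j|\omega_j-\omega_i/m^2\le M+\sqrt{\omega_j}/q-\omega_i/m^2.$$
So $\omega_j\ge q^{O(1)}$.

*Step 4: $s\le4$.* With probability $1/m$, pair $i$ is first and $X_i=u$. With probability $1/m$, it is last and $Y_i=v$.

If $p\ge0.6$, its bracket in (7) is at least $1/2$ in the second case. If $p<0.6$ and $s\ge5$, then $Z_i\ge3$ in one of the two cases, and the bracket is at least $2(5/3)^{Z_i-2}-Z_i\ge1/3$. Either way $M-W\ge\omega_i/(3m)$, contrary to our assumption. ∎

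## 7. Exact counting when $a\le\ell^2b$

Fix a system with sizes $(a,b)$, where now $1/q=\tilde O(1)$. All points of degree at most $\Delta$ are low, and the others are *high*. Write $(P_i,Q_i)$ for the head of pair $i$. The symbols $F_i$ and $w_i$ and the word "close" refer to heads, while $\omega_i$ refers to the tail. A low point is *ordinary* if it lies in no big pair.

An assignment of *shares* gives a number $\kappa(x,i)$ to each low point $x$ and each $i\in I_x$, subject to two rules:

- If $x$ is not ordinary, then $\kappa(x,i)=0$.
- If $x$ is ordinary, then $1/\kappa(x,i)$ is an integer, and it is at least the number of members of $I_x$ close to $i$, counting $i$ itself.

The *total share* of $x$ is $\sum_i\kappa(x,i)$.

A set $G$ of pairwise close, non-big pairs is *tight* if its tails form a basic system and
$$\kappa(x,i)=1/|G\cap I_x|\quad\text{for all }i\in G\text{ and all low }x\in V_i.$$
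In that case, for each $i\in G$, the set $G$ consists of $i$ and its close neighbours. So distinct tight sets are disjoint. Each has at most $q^{-C}=\tilde O(1)$ members.

A *cell* is a tight set whose members have a common head $(P_G,Q_G)$. It is *deep* if every neighbour of its members lies in a cell. The tails of a cell have common sizes $(u,v)$. Let $n_G$ be its number of low points, and put
$$h_G=a+b-u-v,\qquad w_G=\tbinom{h_G}{b-v}^{-1},\qquad \operatorname{val}_\lambda(G)=n_G\tbinom{h_G}{b-v}+\lambda h_G.$$

**Proposition 9.** Suppose each low point lies in at most two cells, and the heads of the deep cells form a system, with deficit $\sigma$. Let $\lambda\in\{1,2\}$, and let $V$ be a set of points whose ordinary members have total share at least $\lambda$. Then
$$\lambda|V|\le\sum_{G\text{ deep}}w_G\operatorname{val}_\lambda(G)+\sigma N.\tag{8}$$
If $\sigma=0$, then every pair lies in a deep cell and all the sets $P_G\cup Q_G$ coincide.

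Note that the right side of (8) is a convex combination of $N$ and the values of the deep cells.

*Proof.* Let $R$ be the set of non-big pairs outside deep cells, and let $R_0\subseteq R$ consist of those in no cell. The low points of a cell are ordinary, so every cell that is not deep has a neighbour in $R_0$. Hence $|R|=\tilde O(|R_0|)$. Put
$$S=\sum_{i\in R}\sum_x\kappa(x,i)=\tilde O(|R|).$$

**A random local system.** For each low $x$, apply Lemma 7 to the heads of the non-big members of $I_x$. For $i\in R$, let $F_i^*$ be the intersection of the resulting trimmed events over its low points. Then $\Pr F_i^*\ge(1-\tilde O(1/a))w_i$. Put
$$J=\{i\in R:F_i^*\text{ holds}\}.$$

Any two members of $J$ are neighbours. By Lemma 7(b) they are close, and by (c) their tails form a system.

A member of $R$ is never a close neighbour of a member of a deep cell. So by (b), if $J\ne\emptyset$, no head event of a deep cell holds. Thus $\Pr(J\ne\emptyset)\le\sigma$.

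For $i\in J$ we have $\kappa(x,i)\le1/|J\cap I_x|$. Lemma 8 gives
$$\sum_{i\in J}\omega_i\sum_x\kappa(x,i)\le M.$$
If $J$ is nonempty and not tight, this bound improves by some $\gamma=1/\tilde O(1)$. For non-basic tails, that is Lemma 8. For basic tails, some share falls short of $1/|J\cap I_x|$ by at least $1/(2|J|^2)$, and every $\omega_i\ge q^C$.

Use $\sum_{i\in J}\omega_i\le1$, take expectations, and apply (2):
$$(1-\tilde O(1/a))S+\gamma\sum_{i\in R}D\omega_i\Pr(i\in J,\ J\text{ not tight})\le DM\sigma.\tag{9}$$

**The gain exceeds the error.** If $i\in R_0$ lies in no tight set, its summand in (9) is $1-o(1)$.

A tight set that is not a cell has members $i,j$ and a point $z\in(P_j\setminus P_i)\cup(Q_j\setminus Q_i)$. Given $F_i$, the label of $z$ violates Lemma 7(a) for $j$ with probability at least $0.9q$. Then $j\notin J$, so $J$ is not the tight set containing $i$. The summand of $i$ is therefore at least $q/2$.

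The sum in (9) is thus at least $|R_0|/\tilde O(1)\ge|R|/\tilde O(1)$. Also $DM\le(1+\tilde O(1/a))N$, by (2). Since $S=\tilde O(|R|)$, we conclude that
$$S\le(1-a^{-1/2})N\sigma,\qquad |R|=\tilde O(D\sigma).\tag{10}$$

**The points that are not ordinary.** Big pairs have no neighbours in cells. By (3), their sizes sum to at most $a^{-20}D\sigma$. By (10), only $\tilde O(aD\sigma/\Delta)$ high points lie in $\Delta/2$ or more pairs outside deep cells.

Every other high point has $\alpha_y\ge\Delta/\tilde O(D)$ in the system of heads of deep cells. By (5), the number of such points is at most $\sum_y\alpha_y+\tilde O(a^4D\sigma/\Delta)$. Since $N\ge D/2$, the number $e$ of points that are not ordinary satisfies
$$e\le\sum_{G\text{ deep}}w_Gh_G+N\sigma/a.\tag{11}$$

The shares within a deep cell sum to $n_G$. So $\lambda|V|\le\sum_{G\text{ deep}}n_G+S+\lambda e$, and (10) and (11) give (8).

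If $\sigma=0$, then $R$ is empty and there are no big pairs. By (5), every $\alpha_y$ is 0 or 1, so the sets $P_G\cup Q_G$ coincide. ∎

## 8. Completing Theorem 2 and Corollary 3

Give each ordinary point the shares $\kappa(x,i)=1/|I_x|$. Then cells have no outside neighbours. All cells are deep and their heads form a system, so Proposition 9 applies with $\lambda=1$. It remains to bound $\operatorname{val}_1(G)$ by the value in Theorem 2, which is at least $T(a,b)\ge N$. Put $s=u+v=\tilde O(1)$.

**Cells with one pair.** Here $n_G=s$. If $s\le a-b+1$, then $\binom{a+b-s}{b-v}\le\binom{a+b-s}b$, and the value is at most $T(a,b)$. Otherwise it is at most
$$\varphi(s)=s\binom{a+b-s}{\lfloor(a+b-s)/2\rfloor}+a+b-s,$$
which is decreasing in the range $2\le s=\tilde O(1)$. For $a>b$ we obtain the bound $\varphi(a-b+1)\le T(a,b)$. For $a=b$ we obtain $\varphi(2)=2\binom{2a-2}{a-1}+2a-2$.

**Cells with several pairs.** Here $u,v\ge1$ and $s\le4$. A system whose pairs have at most $s=1,2,3,4$ points has at most $1,2,4,7$ points respectively. This follows by Tuza's induction [9]. Pass to a minimal subsystem with the same union and delete a private point from each pair. By Bollobás's inequality, at most $\binom{s-1}{\lfloor(s-1)/2\rfloor}$ points are deleted.

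- If $s=2$, the bound for one pair applies.
- If $s=4$, the value is at most $(7p^3q+o(1))D\le(\frac78+o(1))N$, since $N\ge(2p^2-o(1))D$.
- If $s=3$, the value is at most $4\binom{a+b-3}{b-1}+a+b-3$. For $a\ge b+2$, this is below the $u=2$ term of $T(a,b)$. For $a=b+1$ it equals the claimed value, and for $a=b$ it is one less than the claimed value.

Together with Section 5, this proves Theorem 2. ∎

*Proof of Corollary 3.* The sets $A_i$ in the first construction of Section 2 form a $\tau$-critical family attaining the bound [3, 5].

For the upper bound, pair each member of a $\tau$-critical family with a $(t-1)$-point cover of the other members. After padding with private points, this is a system with sizes $(k,t-1)$. Theorem 2 settles $t\le k-1$.

For $t\in\{k,k+1\}$, use the cells above. Adding any point of $P_G$ to $Q_G$ gives a cover of the whole family, so $v=0$. Every cell is therefore a single pair of value at most $T(k,t-1)$. ∎

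## 9. Intersecting families

Let $\mathcal E$ be an intersecting family of rank at most $k$ in which every point is the intersection of two members. Suppose its members are the first sets of a system whose second sets are subsets of $\bigcup\mathcal E$ of size at most $k-1$. Pad the system to sizes $(k,k-1)$ with private dummy points, and give the ordinary dummy points share 1.

We give each ordinary point $x\in\bigcup\mathcal E$ total share at least 2. Consider the closeness graph on $I_x$.

**If the graph is disconnected,** split $I_x$ into two nonempty parts with no edge between them. Give each member of a part of size $m$ the share $1/m$.

**If the graph is connected,** put $\kappa(x,i)=1/(2m_i)$, where $m_i$ counts the members of $I_x$ close to $i$. Then $x$ lies in no cell. Two members of $I_x$ have disjoint sets $P_i$, so a breadth-first search from one of them has $\Omega(k/\ell)$ layers. Every layer is within $\log_2\Delta$ steps of a layer that is at least half as large as each adjacent layer. Such a layer carries total share at least $1/10$. So the total share of $x$ exceeds 2.

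Each low point now lies in at most two cells. Suppose a low point $x\in\bigcup\mathcal E$ lies in a deep cell $G$. Then $G\cap I_x$ is one of the two parts. The other part lies in a second cell, which we call $G(x)$. Thus
$$I_x\subseteq G\cup G(x).\tag{12}$$
For these parameters, $N=\binom{2k-2}{k-1}$.

### Proof of Theorem 1

Let $\mathcal E\subseteq\mathcal F$ be minimal with $\tau=k$. If $x\in F\in\mathcal F$, then $F\setminus\{x\}$ does not cover $\mathcal E$, so $E\cap F=\{x\}$ for some $E\in\mathcal E$. Hence $\mathcal E$ has the same points as $\mathcal F$, and each of them is the intersection of two members of $\mathcal E$. Pair each member with a $(k-1)$-point cover of the others, and use the shares above. No dummy points are needed.

**Claim.** Every deep cell $G$ is a single pair with $v=0$.

Suppose $G$ has two first sets $A_1,A_2$. Take a point $x\in A_1\setminus A_2$, which is low, and a member $E$ with $E\cap A_1=\{x\}$. Since $E$ avoids $P_G$, it meets $A_2$ in a low point $y\ne x$. By (12), the pair of $E$ belongs to $G(x)=G(y)$.

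Take $z\in P_G$. Then $(E\setminus\{x,y\})\cup\{z\}$ is a cover. Indeed, a member avoiding $x$ and $y$ meets $E$ elsewhere. By (12), a member containing $x$ or $y$ contains either $z$ or all the high points of $E$. This cover has size $k-1$, a contradiction. So $G$ is a single pair.

For a low point $x$ of $G$, the two members meeting exactly in $x$ cannot have a common head. By (12), one of them is the first set of $G$. Hence $v=0$, proving the claim.

The second sets of deep cells contain no low points, so their heads form a system. Their values satisfy
$$\operatorname{val}_2(G)=u\tbinom{2k-1-u}{k-1}+2(2k-1-u)\le\tbinom{2k-2}{k-1}+2(2k-2),$$
with equality only for $u=1$. Proposition 9 with $\lambda=2$ gives the bound in Theorem 1.

If equality holds, then $\sigma=0$ and every deep cell has $u=1$. The heads are then all the balanced partitions of one set $K$ of size $2k-2$. Intersection forces complementary halves to use the same low point. The number of points forces these low points to be otherwise distinct. Thus $\mathcal E=\mathcal L_k$.

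Finally, let $F\in\mathcal F$ have $j$ points outside $K$. It contains $x_P$ for every $(k-1)$-set $P\subseteq K\setminus F$. For $j\ge2$ these are more than $j$ distinct points, which is impossible. For $j=1$ we get $F\in\mathcal L_k$, and for $j=0$ we get $F\in\binom Kk$. ∎

## 10. Proof of Theorem 4

**The value of $\mathrm b(d,d')$.** Take $\mathcal A,\mathcal B$ with all points essential, and make $\mathcal A$ minimal subject to all these points remaining essential. For each $A\in\mathcal A$ there is then a point $x$ all of whose witnessing pairs use $A$. Choose $B\in\mathcal B$ with $A\cap B=\{x\}$. The set $B\setminus\{x\}$ misses $A$ and meets every other member of $\mathcal A$. These pairs form a system containing every point, so $\mathrm b(d,d')\le n(d,d'-1)$.

For the lower bound, take a set $K$ of size $d+d'-u-v$. For each partition $K=P\sqcup Q$ with $|P|=d-u$, take a fresh grid with rows of length $u$ and columns of length $v$. Put the sets $P\cup\text{row}$ in $\mathcal A$ and the sets $Q\cup\text{column}$ in $\mathcal B$. Take $(u,v)=(\lceil d/d'\rceil,1)$ if $d>d'$, and $(u,v)=(2,2)$ if $d=d'$. All points are essential, and their number matches Theorem 2.

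**The value of $\mathrm c(d)$.** The lower bound is Tuza's [9]. Take $|K|=2d-4$ and one $2\times2$ grid for each *unordered* balanced partition $\{P,Q\}$. Use all the sets $P\cup\text{row}$ and $Q\cup\text{column}$.

For the upper bound, let $\mathcal E$ be a minimal subfamily in which every point remains essential. We may assume there are at least two points, so no member is a singleton. As above, pair each $E$ with a set $E'\setminus\{x\}$, where $E'\in\mathcal E$, that meets every member except $E$. Use the shares of Section 9 with $k=d$.

Suppose distinct deep cells had $Q_G\cap P_{G'}=\emptyset$. For $i\in G$ and $j\in G'$ there would be a low point $y\in B_i\cap A_j$, so $G'=G(y)$. The member $E'$ defining $B_i$ contains $y$ and $Q_G$. By (12), its set of high points is $P_G$ or $P_{G'}$. Both are disjoint from $Q_G\neq\emptyset$, a contradiction.

So Proposition 9 applies with $\lambda=2$. A cell with $(u,v)=(2,1)$ has
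$$\operatorname{val}_2(G)\le4\tbinom{2d-4}{d-2}+2(2d-4),\qquad\text{where }\ 4\tbinom{2d-4}{d-2}=\tfrac{2d-2}{2d-3}N.$$
By Section 8 and the inequality $4\binom{2d-4}{d-3}<N$, every other cell has value at most $N+O(d)$, which is smaller. This gives the upper bound.

**The value of $\mathrm i(d)$.** The upper bound follows from Knill's inequality $\mathrm i(d)\le\mathrm b(d)$.

For the lower bound, identify each vertex of a hypergraph with the set of edges containing it. Invertibility means that these sets can be permuted so that each is disjoint from its image. Take the grid construction with $d'=d$ and $(u,v)=(1,2)$. Let the vertices be the members of $\mathcal A$, the members of $\mathcal B$, and $|\mathcal A|-1$ copies of the empty set. The family $\mathcal A$ is intersecting, so its members can be mapped only to empty sets. The hypergraph is therefore not invertible.

Deleting any point makes some $A\in\mathcal A$ and $B\in\mathcal B$ disjoint. Interchange these two, and interchange the rest of $\mathcal A$ with the empty sets.

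The original disjointness graph on $\mathcal B$ is the Kneser graph of $(d-2)$-subsets of a $(2d-3)$-set. It is regular, connected and non-bipartite, so every nonempty proper vertex set $X$ has more than $|X|$ neighbours. By Hall's theorem, $\mathcal B\setminus\{B\}$ can be permuted along edges of this graph. The hypergraph is thus invertibility-critical, and
$$\tbinom{2d-2}{d-1}+2d-3\le\mathrm i(d)\le\tfrac{2d-2}{2d-3}\tbinom{2d-2}{d-1}+2d-4.\qquad∎$$
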